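\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\hel}{\mathsf{h}}
\newcommand{\Imag}{\operatorname{Im}}

\title{A Finite-Scale Spectral Bound for Emergent Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the transverse-traceless spectral weight of every local tensor
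response, including gauge potentials, in a four-dimensional quantum field
theory with a covariant stress tensor. Two standard properties of the
energy on a null plane are assumed: it is positive, and it generates
translations of the individual light rays. The first property limits the
transverse energy density of a light helicity-two state by its squared
mass. It also excludes massless helicities above one without scattering
theory or an assumption on the forward limit. With both properties, the
running residue $Z(Q)$, whose limit at $Q=0$ is the zero-mass atom, obeys
$Z(Q_1)/Q_1^2\leq C\,Z(Q_2)/Q_2^2$ for all $Q_1\leq Q_2$. The constant
does not depend on the theory or the response. Static tensor exchange
therefore decays at least as $r^{-3}$, and the residue can stay nearly
constant only over a universally bounded ratio of scales. The bound holds
for every field with the Lorentz type of the chiral Weyl tensor, and in
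that class free Maxwell theory attains its exponent.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Newton's law is a statement about a range of distances. A massless tensor
pole produces it at all large distances. A very light pole, or a continuum
concentrated at small mass, produces it over a long finite range. An
obstruction to emergent gravity should therefore control the spectral
weight near zero mass as well as the weight exactly at zero.

Guo~\cite{Guo} formulated a criterion for long-range tensor exchange in
terms of the positive measure $\rho$ of the transverse-traceless (TT)
response. The exchange has a $1/r$ term precisely when the atom
$Z_0=\rho(\{0\})$ is positive. He proved that $Z_0=0$ when the response is
the correlator of a positive, covariant and conserved tensor; see also
ref.~\cite{Guo2}. Two possibilities remain after that theorem. The response
may be a gauge potential, positive only on conserved sources. This is the
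reduced two-helicity realisation on which the constructive part of
ref.~\cite{Guo} rests. Alternatively the weight may lie at a small nonzero
mass. Two-point positivity cannot exclude either possibility, since
generalised free fields realise both.

We exclude both in theories whose stress tensor has the two null-plane
properties (A) and (S) of Section~\ref{sec:hypotheses}. Define the running
residue
\begin{equation}
 Z_N(Q)=\int_{[0,\infty)}\frac{\dd\rho(s)}{(1+s/Q^2)^N},
 \label{eq:running}
\end{equation}
with an integer $N\geq2$ large enough for convergence. It tends to $Z_0$ as
$Q\downarrow0$. Our main result, Theorem~\ref{thm:main}, is
\begin{equation}
 \frac{Z_N(Q_1)}{Q_1^2}\leq C_N\,\frac{Z_N(Q_2)}{Q_2^2},
 \qquad 0<Q_1\leq Q_2,
 \label{eq:intro-main}
\end{equation}
where $C_N$ depends only on $N$. The null-shell exclusion thus extends from
covariant tensors to every local response, and from the point $s=0$ to a
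power law between any two scales. We assume no mass gap, asymptotic states,
weak coupling or scale invariance. Properties (A) and (S) are the price of
this extension, since the theorem of ref.~\cite{Guo} needs neither.

The proof compares two estimates for the energy that a light helicity-two
state carries through a small disc on a null plane. The stress tensor has
only two indices, and this forces a state of mass at most $m$ to spread its
energy over an area of order $m^{-2}$ or more. The fraction in a disc of
radius $1/Q$ is then at most of order $m^2/Q^2$. On the other hand, the
energy in the disc generates a time delay that makes two suitably placed
operators commute. It is therefore bounded below in terms of their
original commutator, which measures $\rho([0,m^2])$.

The Weinberg--Witten theorem~\cite{WW} excludes massless particles of
helicity greater than one. It takes the one-particle matrix elements of the
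stress tensor to approach the translation charge in the forward limit.
Benedetti, Casini and Mag\'an~\cite{BCM} recovered it from generalised
symmetries of the free infrared theory. Both arguments concern exactly
massless particles. The closest quantitative result is that of C\'ordova and
Diab~\cite{CD}, extended in ref.~\cite{MSV}. They used the averaged null
energy condition and conformal three-point functions to show, among other
bounds, that a primary of Weyl type has dimension at least four.
Ref.~\cite{KMP} obtains a further conformal bound from causality.
Equation~\eqref{eq:intro-main} reduces to the C\'ordova--Diab bound at a
fixed point, and it holds along the whole flow. Bellazzini et
al.~\cite{BIRR} showed from scattering amplitudes that the cutoff of massive
gravity lies close to the graviton mass. Corollary~\ref{cor:exchange}
contains a counterpart for spectral measures. Potentials generated by a
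given stress-tensor spectral density were studied in ref.~\cite{BKN}.

Several of our tools are established. The polynomial identity of
Section~\ref{sec:angular} is the rank-two version of the angular condition
of Dashen and Gell-Mann~\cite{DGM}; see also ref.~\cite{CJ}. Positivity of
the null-plane energy is derived in refs.~\cite{FLPW,HKT}, and its action on
operator algebras in refs.~\cite{Wall,CTT,BFKW,MTW}. The transverse width of
this energy also serves as a test of locality in the recent OpenAI argument
on scale and conformal invariance, reviewed by Nakayama~\cite{Nakayama}.
The new steps here are the pointwise density bound of
Theorem~\ref{thm:density} and its conversion into a bound on $\rho$. The
appendices contain the expansion behind the density bound and the Maxwell
example.

\section{The tensor response and the null-plane energy}
\label{sec:setting}

We work in a Wightman theory~\cite{SW} with a unique vacuum $\Omega$ and a
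Hermitian stress tensor $T_{\mu\nu}$ that transforms as a Lorentz tensor on
the physical Hilbert space. The metric is
$\dd s^2=2\,\dd u\,\dd v-|\dd b|^2$ with $b\in\mathbb R^2$. We put
$n=\partial_v$ and $p_v=n\cdot p$. Translations are $e^{\iu P\cdot x}$ and
$M^2=P^2$. The orbit measure is
$\dd\Omega_s=(2\pi)^{-3}\theta(p^0)\delta(p^2-s)\,\dd^4p$, and
$\widehat f(p)=\int e^{\iu p\cdot x}f(x)\,\dd^4x$.

\subsection{The curvature of a response and its spectral measure}
\label{sec:curvature}

A \emph{curvature field} is a Wightman field $B$ of the theory in the
five-dimensional Lorentz representation $(2,0)$. Its top component $\beta$
is the one invariant under the null rotations that fix $n$.

The two-point function of $B$ with its adjoint is determined by one
measure. On a timelike orbit $(2,0)$ is the irreducible spin-two
representation of the little group. On the null orbit positivity leaves the
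single line fixed by its null rotations~\cite{Weinberg64}. There is no
invariant vector to contribute at $p=0$. In both nontrivial cases the
covariant density is the symmetrised fourth power of $p_{AA'}$. Hence
\begin{equation}
 \langle\beta(f')\Omega,\beta(f)\Omega\rangle
 =\int_{[0,\infty)}\dd\rho(s)\int\dd\Omega_s(p)\,
   p_v^4\,\overline{\widehat f'(p)}\,\widehat f(p),
 \label{eq:KL}
\end{equation}
with $\rho$ positive, locally finite and polynomially bounded. Locality
gives the same measure for $\beta^\dagger$~\cite{SW}.

Every local tensor response has a curvature field. Let $\Phi(J)$ be a
covariant local operator that is defined at least for conserved traceless
test tensors $J$, and write its TT covariance as
\begin{equation}
 \|\Phi(J)\Omega\|^2=\int_{[0,\infty)}\dd\rho_2(s)\int\dd\Omega_s\,
 \overline{\widehat J^{\mu\nu}}\,\widehat J_{\mu\nu}.
 \label{eq:TT}
\end{equation}
This covers a covariant conserved tensor, a two-helicity gauge potential,
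and an atom accompanied by a continuum. Set
\[
 e=\frac{\partial_{b_1}+\iu\partial_{b_2}}{\sqrt2},\qquad
 D^\mu=e^\mu\partial_v-n^\mu\,e\cdot\partial,\qquad
 \beta(f)=\Phi(D^\mu D^\nu f).
\]
The source is conserved and traceless because
$\partial_\mu D^\mu=D_\mu D^\mu=0$. It is quadratic in the chiral null
bivector $n\wedge e$, so the Lorentz transforms of $\beta$ span a curvature
field. This field is the chiral half of the linearised Weyl tensor. The
vector $\varepsilon=p_ve-(p\cdot e)n$ has
$\overline\varepsilon\cdot\varepsilon=-p_v^2$. Equation~\eqref{eq:TT}
therefore becomes Eq.~\eqref{eq:KL} with $\rho=\rho_2$, including the atom.

The running residue~\eqref{eq:running} is nondecreasing in $Q$ and tends to
$Z_0$ by dominated convergence. It can be read off from the Euclidean TT
form factor $C_2(Q^2)$, the subtracted Stieltjes transform of $\rho$. For
$N$ large enough to remove the subtraction terms,
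\[
 Z_N(Q)=\frac{(-1)^{N-1}}{(N-1)!}\,Q^{2N}C_2^{(N-1)}(Q^2).
\]
It is thus a scheme-independent version, at finite $Q$, of the limit of
$Q^2C_2(Q^2)$ used in ref.~\cite{Guo}.

\subsection{The energy measure and the shift property}
\label{sec:hypotheses}

For a covariant field $\psi$ with finitely many components, let $\cD_\psi$
be the span of the vectors $\psi_a(f)\Omega$ with
$\widehat f\in C_c^\infty(\{p_v>0\})$, and let $\cH_\psi$ be its closure. The
Poincar\'e generators and $P_v^{-1}$ preserve $\cD_\psi$. For
$\varphi,\varphi'\in\cD_\psi$ the distribution
$\langle\varphi',T_{\mu\nu}(x)\varphi\rangle$ has a compactly supported
Fourier transform. It is therefore a smooth function, and $T_{\mu\nu}(x)$ is
a sesquilinear form on $\cD_\psi$ at each point.

\paragraph{(A) Energy measure.}
There is a positive operator-valued measure $\sE$ on $\mathbb R^2$ that acts
on $\Omega^\perp$, commutes with $P_v$ and has $\sE(\mathbb R^2)=1$. Write
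$\sE(g)=\int g\,\dd\sE$ and $P_g=P_v\sE(g)$, with $P_g\Omega=0$. For
$g\in C_c^\infty(\mathbb R^2)$ and the fields under discussion,
\begin{equation}
 \langle\varphi',P_g\varphi\rangle
 =\lim_{L\to\infty}\int_{-L}^{L}\dd v\int\dd^2b\;g(b)\,
   \langle\varphi',T_{vv}(u=0,v,b)\varphi\rangle,
 \qquad\varphi,\varphi'\in\cD_\psi.
 \label{eq:A}
\end{equation}

This is the averaged null energy condition~\cite{FLPW,HKT} together with the
statement that the total flux through the plane is $P_v$. Those two
statements give $0\leq P_g\leq\|g\|_\infty P_v$ for $g\geq0$, and division by
$P_v$ produces the measure.

To state the second property, let $g\in C_c^\infty(\mathbb R^2)$ be
nonnegative and define
\begin{equation}
 \cW_g=\Big\{(u,v,b):\ u<0,\quad
   v+\frac{|b'-b|^2}{2|u|}>-g(b')\ \text{ for all }b'\Big\}.
 \label{eq:region}
\end{equation}
These are the points whose future meets the plane $u=0$ only above the cut
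$v=-g$. The region $\cW_0=\{u<0<v\}$ is a wedge, with opposite wedge
$\cW_0'=\{v<0<u\}$. For a region $\mathcal O$, let $H(\mathcal O)$ be the
closed real span of the vectors $A\Omega$, where $A$ is a Hermitian bosonic
polynomial in fields smeared in $\mathcal O$.

\paragraph{(S) Shift property.}
For every such $g$,
\begin{equation}
 e^{\iu P_g}H(\cW_g)\subset H(\cW_0).
 \label{eq:S}
\end{equation}

Thus $e^{\iu P_g}$ delays the light ray at $b$ by $g(b)$. Casini, Test\'e and
Torroba~\cite{CTT} showed that the full modular Hamiltonian of the region
behind a cut $v=\gamma(b)$ is
$2\pi\int\dd^2b\,\dd v\,(v-\gamma)T_{vv}$. The algebras of
$\cW_0\subset\cW_g$ form a half-sided modular inclusion with generator $P_g$,
so $e^{\iu P_g}$ maps the larger algebra into the
smaller~\cite{Wiesbrock,AZ}. This gives (S). For interacting theories the
derivations of (A) and (S) are at the level of rigour usual in physics, and
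ref.~\cite{CTT} treats conformal theories and their relevant deformations.
We take both properties as hypotheses.

We need two general facts about wedges. Locality gives
$\Imag\langle\xi,\eta\rangle=0$ for $\xi\in H(\cW_0')$ and $\eta\in H(\cW_0)$.
The second fact follows from the Bisognano--Wichmann theorem~\cite{BW}
applied to the fields $B,B^\dagger$. The real subspace they generate from a
wedge is the fixed space of $J\Delta^{1/2}$. Here $\Delta^{\iu t}$ is a boost
and $J$ is the CPT operator times a rotation. Both commute with the spectral
projections of $M^2$. For a Hermitian component $X$ of these fields we
therefore have
\begin{equation}
 \mathbf 1_{[0,m^2]}(M^2)\,X(f)\Omega\in H(\cW_0')
 \quad\text{for real } f\in C_c^\infty(\cW_0').
 \label{eq:mass-cut}
\end{equation}

\subsection{Light-front spin}
\label{sec:spin}

Let $W^\mu=\frac12\epsilon^{\mu\nu\rho\sigma}P_\nu M_{\rho\sigma}$ be the
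Pauli--Lubanski vector. On $\cD_\psi$ define
\begin{equation}
 \hel=\frac{n\cdot W}{P_v},\qquad S_i=W^i-\hel P^i\quad(i=1,2),\qquad
 S_\pm=S_1\pm\iu S_2 .
 \label{eq:lf-spin}
\end{equation}
These operators commute with translations. For $M>0$ the vectors
$\partial_{b_i}+(p^i/p_v)n$ and $p/M-Mn/p_v$ are an orthonormal frame of
$p^\perp$. In this frame $(S_1,S_2,M\hel)$ is $M$ times the spin. We orient
the transverse axes so that
\[
 [\hel,S_\pm]=\pm S_\pm,\qquad [S_+,S_-]=2M^2\hel .
\]

At momentum $p$, the operator $\hel$ acts on the field indices as the
rotation generator of the $b$ plane, conjugated by a null rotation fixing
$n$. Its spectrum is therefore finite. At $M=0$ the matrix $S_+$ is then
both nilpotent and normal, so $S_\pm=0$ and $\hel$ is the helicity. It
follows that $\hel$, $S_\pm$ and $M^2$ are bounded on
\[
 \cK_m=\mathbf 1_{[0,m^2)}(M^2)\,\cH_\psi,\qquad m>0 .
\]
For $\psi=B$ or $B^\dagger$ the spectrum of $\hel$ lies in
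$\{0,\pm1,\pm2\}$, and $\|S_\pm\|\leq\sqrt6\,m$ on $\cK_m$. The null rotations
fixing $n$ leave $\beta$ invariant. Hence $\beta(f)\Omega$ and
$\beta^\dagger(f)\Omega$ are eigenvectors of $\hel$ with opposite
eigenvalues of modulus two.

\section{Transverse spreading of light tensor states}
\label{sec:spreading}

A rank-two tensor can transfer at most two units of angular momentum about
any axis. We first express this as a polynomial identity that survives
integration over the null plane. Positivity then converts the identity into
a bound on the energy density. This section does not use (S).

\subsection{The angular identity}
\label{sec:angular}

For a sesquilinear form $t$ on $\cD_\psi$ write $p'_\mu t=P_\mu t$ and
$p_\mu t=tP_\mu$, and put $q=p'-p$. Define two commuting operations on forms
by
\begin{equation}
 \cI t=[W^\mu,[P_\mu,t]],\qquad \cG=(p\cdot p')^2-p^2p'^2 .
 \label{eq:IG}
\end{equation}

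\begin{proposition}[Covariant angular identity]
\label{prop:angular}
Every component $t=T_{\mu\nu}(x)$ satisfies
\begin{equation}
 \cI\,(\cI^2-\cG)\,(\cI^2-4\cG)\,t=0.
 \label{eq:angular}
\end{equation}
\end{proposition}

\begin{proof}
Since $W$ commutes with $P$, the operation $\cI$ commutes with $p$, $p'$ and
translations. We may therefore take $x=0$. The relation $W\cdot P=0$ gives
\[
 \cI t=-\tfrac12\epsilon^{\mu\nu\rho\sigma}p_\mu p'_\nu\,[M_{\rho\sigma},t].
\]
Covariance expresses the commutator as a linear combination of the
components $t_a$ of $T(0)$. Thus $\cI t_a=\sum_cA_{ac}(p,p')t_c$ for a finite
matrix $A$ of polynomials, and $\cI^j$ acts as $A^j$.

Now regard $p,p'$ as numerical vectors spanning a timelike plane. Choose a
frame in which it is the $(x^0,x^3)$ plane. Then $A$ is
$\pm(p^0p'^3-p^3p'^0)$ times the generator of rotations about the third
axis, and the square of this factor is $\cG$. On rank-two tensors that
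generator is diagonalisable with eigenvalues $0,\pm1,\pm2$. Hence
$A(A^2-\cG)(A^2-4\cG)=0$ on an open set of pairs $(p,p')$. Its entries are
polynomials, so they vanish identically.
\end{proof}

\begin{proposition}[Angular identity on the null plane]
\label{prop:lf}
Assume (A). Let $m>0$ and $k\in\mathbb R^2\setminus\{0\}$, and put
$\kappa=|k|$ and $k_\pm=k_1\pm\iu k_2$. Let $F_k$ be the compression of
$\sE(e^{\iu k\cdot b})$ to $\cK_m$. Then $\|F_k\|\leq1$ and
\begin{equation}
 I\,(I^2-G)\,(I^2-4G)\,F_k=0,
 \label{eq:lf-angular}
\end{equation}
where $I$ and $G$ act on bounded operators on $\cK_m$ by
\begin{align}
 IF&=\{\hel,F\}+\kappa^{-2}[k_-S_++k_+S_-,F]
       -\kappa^{-2}[M^2,[\hel,F]],\label{eq:I}\\
 GF&=F+2\kappa^{-2}\{M^2,F\}+\kappa^{-4}[M^2,[M^2,F]].\label{eq:G}
\end{align}
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality the measure
$\langle\varphi',\sE(\cdot)\varphi\rangle$ has total variation at most
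$\|\varphi'\|\|\varphi\|$. This gives the norm bound.

Equation~\eqref{eq:angular} has the form
$\sum_jt(A_j\varphi',A'_j\varphi)=0$ with fixed polynomials $A_j,A_j'$ in $P$
and $W$. It therefore passes to integrals and to pointwise limits of forms.
By Eq.~\eqref{eq:A} it holds for $P_g$. Replacing $\varphi$ by
$P_v^{-1}\varphi$ gives it for $\sE(g)$. Dominated convergence extends it to
$g=e^{\iu k\cdot b}$. The same steps transfer the covariance of $T_{vv}$ under
transverse translations. Thus $t=\sE(e^{\iu k\cdot b})$ obeys
\[
 [P_v,t]=0,\qquad [P^i,t]=k_i\,t .
\]

Multiplication on either side by $\hel$, $S_i$ or $M^2$ preserves these
relations. On forms that obey them, $q^2=-\kappa^2$. With
$\delta=p'^2-p^2=[M^2,\,\cdot\,]$ we obtain
\[
 q\cdot p'=\tfrac12(\delta-\kappa^2),\qquad
 q\cdot p=\tfrac12(\delta+\kappa^2),\qquad
 4\cG=\kappa^4+2\kappa^2(p^2+p'^2)+\delta^2 .
\]
Substituting Eq.~\eqref{eq:lf-spin} in Eq.~\eqref{eq:IG} gives
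\[
 \cI t=(q\cdot p')\,\hel t-(q\cdot p)\,t\hel-[k_1S_1+k_2S_2,t].
\]
Hence $\cI=-\kappa^2I/2$ and $\cG=\kappa^4G/4$. Test functions with
$\widehat f$ supported in $p^2<m^2$ give a dense subspace of $\cK_m$ that is
invariant under $\hel$, $S_\pm$ and $M^2$. These operators are bounded, so
the identity extends to $\cK_m$.
\end{proof}

\subsection{Exclusion of massless atoms}

Put $\chi(x)=x(x^2-1)(x^2-4)$. At zero mass the identity reduces to a
condition on the zeros of $\chi$.

\begin{theorem}[Null-shell exclusion for every field]
\label{thm:atom}
Assume (A). Then $\cH_\psi$ contains no massless state of helicity
$|\lambda|>1$. In particular $Z_0=0$ for every curvature field, and hence
for every local tensor response.
\end{theorem}

\begin{proof}
Let $\varphi$ be such a state. Then $M^2\varphi=S_\pm\varphi=0$ and
$\hel\varphi=\lambda\varphi$. Inside the expectation value in $\varphi$, the
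operation $I$ acts as $2\lambda$ and $G$ acts as $1$.
Equation~\eqref{eq:lf-angular} gives
$\chi(2\lambda)\langle\varphi,F_k\varphi\rangle=0$ for $k\neq0$, and
$\chi(2\lambda)\neq0$. The function $k\mapsto\langle\varphi,F_k\varphi\rangle$
is the Fourier transform of a finite measure. It is therefore continuous,
with limit $\|\varphi\|^2$ at $k=0$. Hence $\varphi=0$. An atom of $\rho$
would give a nonzero massless part of some $\beta(f)\Omega$, which has
$|\lambda|=2$.
\end{proof}

The vanishing at $k\neq0$ is the selection rule of Weinberg and
Witten~\cite{WW}. The continuity at $k=0$ is here a consequence of
positivity. The massless state need not be isolated in the spectrum or lie
in the domain of the stress tensor. The reduced two-helicity realisation of
ref.~\cite{Guo} exists on its own Fock space, but it cannot be a local
response of a theory satisfying (A).

\subsection{A pointwise bound on the energy density}

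\begin{theorem}[Transverse density of a light helicity-two state]
\label{thm:density}
There is an absolute constant $C_0$ with the following property. Assume (A)
and let $B$ be a curvature field. Let $\varphi$ be a vector in $\cH_B$ or
$\cH_{B^\dagger}$ with mass spectrum in $[0,m]$ and
$\hel\varphi=\pm2\varphi$. Then, as measures on $\mathbb R^2$,
\begin{equation}
 \langle\varphi,\sE(\dd^2b)\varphi\rangle
 \leq C_0\,m^2\,\|\varphi\|^2\,\dd^2b .
 \label{eq:density}
\end{equation}
\end{theorem}

\begin{proof}
It suffices to treat a unit vector in $\cK_m$ with $m>0$. The closed
interval follows by applying the result to $m'>m$ and letting
$m'\downarrow m$. We may take $\hel\varphi=2\varphi$, since reversing the sign
of $W$ and the transverse orientation preserves
Eq.~\eqref{eq:lf-angular}. All constants in this proof are absolute.

Define three measures by
\[
 \mu=\langle\varphi,\sE(\cdot)\varphi\rangle,\qquad
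 \mu_1=\langle S_-\varphi,\sE(\cdot)S_-\varphi\rangle,\qquad
 \nu=\langle S_-^2\varphi,\sE(\cdot)\varphi\rangle .
\]
The first two are positive. The measure $\mu$ has unit mass, while $\mu_1$
and $\nu$ have total variation at most $6m^2$. Let
$\widehat\mu(k)=\int e^{\iu k\cdot b}\dd\mu$, and similarly for the others.
Appendix~\ref{app:expansion} solves Eq.~\eqref{eq:lf-angular} to second order
in $m/\kappa$, with a uniform remainder. For $\kappa\geq m$ the result is
\begin{equation}
 \widehat\mu(k)=-\frac{\widehat\mu_1(k)}{\kappa^2}
 +\frac{k_-^2\,\widehat\nu(k)+k_+^2\,\widehat{\overline\nu}(k)}{2\kappa^4}
 +O\!\left(\frac{m^3}{\kappa^3}\right).
 \label{eq:second-order}
\end{equation}
Replacing $\kappa^2$ by $\kappa^2+m^2$ in the first two denominators changes
the right side by $O(m^4/\kappa^4)$. Consequently
\begin{equation}
 R(k):=\widehat\mu(k)+\frac{\widehat\mu_1(k)}{\kappa^2+m^2}
 -\frac{k_-^2\,\widehat\nu(k)+k_+^2\,\widehat{\overline\nu}(k)}
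       {2(\kappa^2+m^2)^2}
 \label{eq:remainder}
\end{equation}
is $O(m^3/\kappa^3)$ for $\kappa\geq m$. Each of its terms is $O(1)$ for
$\kappa\leq m$. Hence $\int|R|\,\dd^2k=O(m^2)$, and its inverse Fourier
transform $\check R$ is a function bounded by $O(m^2)$.

Let $K_0,K_1$ be the modified Bessel functions. The inverse transform of
$(\kappa^2+m^2)^{-1}$ is
\[
 Y_0(b)=\frac{K_0(m|b|)}{2\pi}>0 .
\]
The inverse transform of $k_\pm^2(\kappa^2+m^2)^{-2}$ is
\[
 Y_\pm(b)=-(\partial_{b_1}\pm\iu\partial_{b_2})^2\,
          \frac{|b|K_1(m|b|)}{4\pi m},\qquad
 |Y_\pm(b)|=\frac{m|b|K_1(m|b|)}{4\pi}\leq\frac1{4\pi}.
\]
Here we used $(xK_1)'=-xK_0$ and $K_0'=-K_1$, together with $xK_1(x)\to1$ at
zero. Equation~\eqref{eq:remainder} now gives the identity of tempered
distributions
\[
 \mu+Y_0*\mu_1=\tfrac12\,(Y_-*\nu+Y_+*\overline\nu)+\check R .
\]
The right side is a function bounded by $O(m^2)$. Both terms on the left are
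positive measures, so $\mu$ obeys Eq.~\eqref{eq:density}.
\end{proof}

The sign of the first term in Eq.~\eqref{eq:second-order} is essential. An
estimate of its modulus would lose a logarithm, because $Y_0$ is unbounded.
The theorem is uniform in the wave packet. However sharply the centre of
the state is localised, a disc of radius $a$ receives at most a fraction
$\pi C_0m^2a^2$ of its energy on average.

\section{The running residue and long-range exchange}
\label{sec:residue}

The shift property bounds the energy in a disc from below. Comparison with
Theorem~\ref{thm:density} then eliminates the stress tensor and leaves an
inequality for the two-point measure alone.

\subsection{Commutators across a shifted wedge}

\begin{proposition}[Commutator bound]
\label{prop:commutator}
Assume (A) and (S). Let $\eta\in H(\cW_g)$, and let $\xi\in H(\cW_0')$ lie in
the form domain of $P_g$. Then
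\begin{equation}
 |\Imag\langle\xi,\eta\rangle|^2\leq2\,\langle\xi,P_g\xi\rangle\,\|\eta\|^2.
 \label{eq:commutator}
\end{equation}
\end{proposition}

\begin{proof}
Property (S) and locality give $\Imag\langle\xi,e^{\iu P_g}\eta\rangle=0$.
Therefore
$\Imag\langle\xi,\eta\rangle=\Imag\langle(1-e^{-\iu P_g})\xi,\eta\rangle$.
Since $P_g\geq0$ and $|1-e^{-\iu x}|^2\leq2x$ for $x\geq0$, the spectral theorem
gives $\|(1-e^{-\iu P_g})\xi\|^2\leq2\langle\xi,P_g\xi\rangle$. The
Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{The spectral bound}

\begin{theorem}[Finite-scale bound on the TT measure]
\label{thm:main}
For every integer $N\geq2$ there is a constant $C_N$, depending only on $N$,
with the following property. In a theory satisfying (A) and (S), the measure
of every curvature field obeys
\begin{align}
 \rho([0,m^2])&\leq C_N\,\frac{m^2}{Q^2}\,Z_N(Q),
   &&0<m\leq Q,\label{eq:main1}\\
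 \frac{Z_N(Q_1)}{Q_1^2}&\leq C_N\,\frac{Z_N(Q_2)}{Q_2^2},
   &&0<Q_1\leq Q_2.\label{eq:main2}
\end{align}
In particular both bounds hold for the TT measure of every local tensor
response.
\end{theorem}

\begin{proof}
The hypotheses do not refer to a unit of length, so we set $Q=1$ to prove
Eq.~\eqref{eq:main1}.

\medskip\noindent\emph{Choice of test functions.}
Fix a nonnegative $g\in C_c^\infty(\mathbb R^2)$ equal to one for $|b|\leq2$.
In the coordinates $(u,v,b)$ take
\[
 x=\big(1,-\tfrac14,(1,0)\big),\qquad y=\big(-1,-\tfrac12,(0,0)\big).
\]
The point $x$ lies in $\cW_0'$. At $y$ the left side of the inequality in
Eq.~\eqref{eq:region} is $(|b'|^2-1)/2$. This is at least $-1/2$ everywhere
and at least $3/2$ for $|b'|\geq2$. Hence a neighbourhood of $y$ lies in
$\cW_g$. The two points are null separated, since
$(x-y)^2=2\cdot2\cdot\frac14-1=0$.

For real test functions $f_0$ and $f$ supported near $x$ and $y$
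respectively, put
\[
 c(s)=\Imag\int\dd\Omega_s\;p_v^4\,\overline{\widehat f_0}\,\widehat f .
\]
Up to a nonzero factor, $c(0)$ is the fourth $v$ derivative of the massless
commutator function smeared with $f_0$ and $f$. Near $x-y$ this distribution
is proportional to $u^4\delta''''(2uv-|b|^2)$, which is not zero. We can
therefore fix $f_0$ and $f$ with $c(0)=1$. Dominated convergence shows that
$c$ is continuous on $[0,\infty)$. Choose $s_0\in(0,1]$ with $c\geq1/2$ on
$[0,s_0]$. Since $\widehat f_0$ and $\widehat f$ are Schwartz functions and
$p^0\geq\sqrt s$ on the orbit, there are constants with
\begin{equation}
 \int\dd\Omega_s\,p_v^5|\widehat f_0|^2\leq a_0,\qquad
 \int\dd\Omega_s\,p_v^4|\widehat f|^2\leq\frac{a_N}{(1+s)^N}
 \qquad(s\geq0).
 \label{eq:test-bounds}
\end{equation}
None of these choices depends on the theory.

\medskip\noindent\emph{Comparison of the two estimates.}
Let $m^2\leq s_0$, write $\Pi=\mathbf 1_{[0,m^2]}(M^2)$, and set
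\[
 X=\frac{\beta+\beta^\dagger}{\sqrt2},\qquad
 \xi=\Pi X(f_0)\Omega,\qquad \eta=X(f)\Omega .
\]
Then $\eta\in H(\cW_g)$, and $\xi\in H(\cW_0')$ by Eq.~\eqref{eq:mass-cut}.
The vectors created by $\beta$ and $\beta^\dagger$ have opposite eigenvalues
of $\hel$ and are orthogonal. Thus $X$ also has the two-point
function~\eqref{eq:KL}, and
\begin{equation}
 \Imag\langle\xi,\eta\rangle=\int_{[0,m^2]}c\,\dd\rho
   \geq\tfrac12\rho([0,m^2]),\qquad
 \|\eta\|^2\leq a_NZ_N(1).
 \label{eq:overlap}
\end{equation}
Write $\xi=(\xi_1+\xi_2)/\sqrt2$ with $\xi_1=\Pi\beta(f_0)\Omega$ and
$\xi_2=\Pi\beta^\dagger(f_0)\Omega$. Theorem~\ref{thm:density} applies to each
$P_v^{1/2}\xi_j$. Together with $P_g\geq0$ and Eq.~\eqref{eq:test-bounds} it
gives
\begin{equation}
 \langle\xi,P_g\xi\rangle
 \leq\sum_{j=1,2}\langle P_v^{1/2}\xi_j,\sE(g)P_v^{1/2}\xi_j\rangle
 \leq2C_0a_0\|g\|_1\,m^2\rho([0,m^2]).
 \label{eq:energy}
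\end{equation}
Substitute Eqs.~\eqref{eq:overlap} and~\eqref{eq:energy} in
Eq.~\eqref{eq:commutator}. The left side is quadratic in $\rho([0,m^2])$ and
the right side is linear. Hence
\[
 \rho([0,m^2])\leq16\,C_0a_0a_N\|g\|_1\;m^2Z_N(1).
\]
For $s_0<m^2\leq1$ we have directly
$\rho([0,m^2])\leq2^NZ_N(1)\leq2^Ns_0^{-1}m^2Z_N(1)$. This proves
Eq.~\eqref{eq:main1} with some constant $C_N'$.

\medskip\noindent\emph{The running residue.}
Put $w(s)=(1+s/Q_1^2)^{-N}$. Writing $w(s)=\int_s^\infty|w'(t)|\,\dd t$ and
using Eq.~\eqref{eq:main1} at $Q=Q_2$ gives
\[
 \int_{[0,Q_2^2]}w\,\dd\rho
 =\int_0^\infty|w'(t)|\,\rho\big([0,\min(t,Q_2^2)]\big)\,\dd t
 \leq\frac{C_N'}{N-1}\,\frac{Q_1^2}{Q_2^2}\,Z_N(Q_2).
\]
For $s>Q_2^2$ we have
$w(s)\leq(Q_1^2/s)^N\leq2^N(Q_1^2/Q_2^2)(1+s/Q_2^2)^{-N}$. Adding the two
ranges proves Eq.~\eqref{eq:main2}. Both statements hold with
$C_N=C_N'+2^N$.
\end{proof}

For a field of scaling dimension $\Delta$ in a scale-invariant theory,
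$Z_N(Q)$ is proportional to $Q^{2(\Delta-3)}$. The theorem then gives
$\Delta\geq4$, the conformal bound of ref.~\cite{CD} for this representation.
A free graviton would have $\Delta=3$.

\subsection{Static exchange and light tensor poles}

The zero-frequency kernel of the TT response is a superposition of Yukawa
kernels,
\begin{equation}
 V(r)=\frac1{4\pi r}\int_{[0,\infty)}e^{-r\sqrt s}\,\dd\rho(s).
 \label{eq:static}
\end{equation}
It is the kernel whose $1/r$ coefficient defines the criterion of
ref.~\cite{Guo}.

\begin{corollary}[Range of tensor exchange]
\label{cor:exchange}
Assume (A) and (S), and let $\rho\neq0$ have finite $Z_N$.
\begin{enumerate}
\item[(i)] There is a constant $\widetilde C_N$ depending only on $N$ such
that, for all $Q>0$ and $r\geq1/Q$,
\begin{equation}
 V(r)+r|V'(r)|\leq\widetilde C_N\,\frac{Z_N(Q)}{Q^2r^3}.
 \label{eq:tail}
\end{equation}
\item[(ii)] If $Q_1\leq Q_2$ and $Z_N(Q_2)\leq2Z_N(Q_1)$, then
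$Q_2\leq\sqrt{2C_N}\,Q_1$.
\item[(iii)] If a pole of mass $m>0$ has weight at least $Z_N(Q)/2$, then
$Q\leq\sqrt{2C_N}\,m$.
\end{enumerate}
\end{corollary}

\begin{proof}
Differentiating Eq.~\eqref{eq:static} gives
$4\pi r(V+r|V'|)=\int(2+r\sqrt s)e^{-r\sqrt s}\dd\rho$. The integrand is at
most a constant, depending on $N$, times $(1+r^2s)^{-N}$. The integral is
thus bounded by a multiple of $Z_N(1/r)$, and Eq.~\eqref{eq:main2} gives (i).
Part (ii) is a rearrangement of Eq.~\eqref{eq:main2}. Part (iii) follows
from Eq.~\eqref{eq:main1} if $Q\geq m$, and from $C_N\geq1$ otherwise.
\end{proof}

The absence of an atom gives only $V=o(r^{-1})$, with no control on where the
decay begins. Part (i) gains two powers of $r$ with a coefficient fixed at
any shorter distance. Parts (ii) and (iii) exclude an approximately constant
residue over a parametrically long range, whether it comes from a light
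pole or from a continuum. Scalar exchange is not restricted, but it does not
couple to traceless sources such as light.

\subsection{Optimality of the exponent}

\begin{proposition}[Saturation by two-photon states]
\label{prop:maxwell}
Free Maxwell theory satisfies (A) and (S). The Wick square
$B_{ABCD}={:}\phi_{(AB}\phi_{CD)}{:}$ of its chiral field strength is a
curvature field with $\dd\rho=c_0\,\dd s$ and $c_0>0$. Hence
$Z_N(Q)=c_0Q^2/(N-1)$, and the power two in Theorem~\ref{thm:main} cannot be
increased.
\end{proposition}

\begin{proof}
Appendix~\ref{app:maxwell} verifies the hypotheses. The field $\phi_{AB}$ has
dimension two, so the nonzero two-point function of $B$ is homogeneous of
degree $-8$. In Eq.~\eqref{eq:KL} the factor $p_v^4\,\dd\Omega_s$ has mass
dimension six. Therefore $\rho([0,s])$ is proportional to $s$.
\end{proof}

This establishes optimality among curvature fields. The curvature of a
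Hermitian potential $\Phi$ also satisfies a Bianchi identity relating $B$ to
$B^\dagger$. Our proof does not use that identity and the example does not
satisfy it. In that subclass a conformal stress tensor gives
$Z_N\propto Q^6$, so the best power lies between two and six. We have not
determined it. For a covariant conserved tensor, ref.~\cite{Guo} proves that
$\int s^{-2}\dd\rho$ converges at zero, which gives a faster asymptotic
decay. That condition holds for any measure with a gap, however small, and so
it implies no inequality between two finite scales.

\section{Conclusions}
\label{sec:conclusions}

A covariant stress tensor with positive null-plane energy spreads the energy
of a light helicity-two state over at least its Compton wavelength. This
removes the zero-mass TT atom from every local response of the theory,
whether or not the response is a covariant tensor. If the same energy
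generates ray-by-ray translations, the running residue must decrease towards
the infrared at least as $Q^2$, up to a universal factor. The static tensor
kernel is then $O(r^{-3})$ and its force is $O(r^{-4})$.

A local response that meets the criterion $Z_0>0$ therefore requires the
failure of (A). One that imitates it over a sufficiently long range requires
the failure of (A) or (S). Diffeomorphism-invariant theories escape in this
way, since they have no local covariant tensor for their total energy. The
constants $C_N$ are determined by the estimates above, but we have not
evaluated them and make no numerical claim about the length of the allowed
range.

\appendix

\section{Expansion of the angular identity}
\label{app:expansion}

We derive Eq.~\eqref{eq:second-order}. Let $\psi=B$ or $B^\dagger$, write
$F=F_k$, and put $\epsilon=m/\kappa\leq1$. All estimates are in operator norm.
Their constants are absolute because $\|F\|\leq1$, $\|\hel\|\leq2$,
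$\|S_\pm\|\leq\sqrt6\,m$ and $\|M^2\|\leq m^2$.

Write $I=I_0+I_1+I_2$ for the three terms of Eq.~\eqref{eq:I}. The operation
$I_0=\{\hel,\,\cdot\,\}$ has eigenvalues $\sigma\in\{-4,\dots,4\}$. Its
eigenprojections
\[
 \Pi_\sigma F=\frac1{2\pi}\int_0^{2\pi}
 e^{-\iu\sigma\alpha}\,e^{\iu\alpha\hel}Fe^{\iu\alpha\hel}\,\dd\alpha
\]
are contractions. Put $F_{(\sigma)}=\Pi_\sigma F$. The operations $I_2$ and
$G-1$ are $O(\epsilon^2)$ and preserve $\sigma$. The operation $I_1$ is
$O(\epsilon)$ and equals $\cN+\cN'$, where
\[
 \cN F=\kappa^{-2}(k_-S_+F-k_+FS_-),\qquad
 \cN'F=\kappa^{-2}(k_+S_-F-k_-FS_+).
\]
The first raises $\sigma$ by one and the second lowers it by one.

Expand the polynomial in Eq.~\eqref{eq:lf-angular}. A term containing $I_2$ or
$G-1$ is $O(\epsilon^3)$ if it also contains $I_1$. Otherwise it preserves
$\sigma$. Hence
\begin{equation}
 \chi(I_0+I_1)F+\mathcal E F=O(\epsilon^3),
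 \label{eq:app-reduced}
\end{equation}
where $\mathcal E=O(\epsilon^2)$ preserves $\sigma$. For a polynomial $\chi$,
expansion of each monomial gives
\begin{align*}
 \Pi_\sigma\chi(I_0+I_1)\Pi_\tau
 ={}&\chi(\sigma)\delta_{\sigma\tau}\Pi_\sigma
   +\chi[\sigma,\tau]\,\Pi_\sigma I_1\Pi_\tau\\
  &+\sum_\lambda\chi[\sigma,\lambda,\tau]\,
        \Pi_\sigma I_1\Pi_\lambda I_1\Pi_\tau+O(\epsilon^3),
\end{align*}
where square brackets denote divided differences. For
$\chi(x)=x(x^2-1)(x^2-4)$ the values are $\chi(2)=0$, $\chi(3)=120$ and
$\chi(4)=720$. Thus
\[
 \chi[3,2]=120,\qquad\chi[4,3]=600,\qquad\chi[4,3,2]=240 .
\]
The components $\sigma=4$ and $\sigma=3$ of Eq.~\eqref{eq:app-reduced} are
therefore
\begin{align}
 720F_{(4)}+600\,\cN F_{(3)}+240\,\cN^2F_{(2)}
   &=O(\epsilon^2)\|F_{(4)}\|+O(\epsilon^3),\label{eq:app4}\\
 120F_{(3)}+120\,\cN F_{(2)}+600\,\cN'F_{(4)}&=O(\epsilon^2).\label{eq:app3}
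\end{align}
Equation~\eqref{eq:app4} first gives $F_{(4)}=O(\epsilon)$.
Equation~\eqref{eq:app3} then gives $F_{(3)}=-\cN F_{(2)}+O(\epsilon^2)$.
Substitution in Eq.~\eqref{eq:app4} yields
\[
 F_{(4)}=\frac{600-240}{720}\,\cN^2F_{(2)}+O(\epsilon^3)
        =\tfrac12\Pi_4\cN^2F+O(\epsilon^3).
\]
Left and right multiplications commute, so
\[
 \tfrac12\cN^2F=-\frac{S_+FS_-}{\kappa^2}
   +\frac{k_-^2S_+^2F+k_+^2FS_-^2}{2\kappa^4}.
\]
An expectation value in a vector with $\hel\varphi=2\varphi$ sees only the
component $\sigma=4$. Since $S_+=S_-^\dagger$, the three terms give
$\widehat\mu_1$, $\widehat\nu$ and $\widehat{\overline\nu}$ respectively. This is
Eq.~\eqref{eq:second-order}.

\section{The free Maxwell field on a null plane}
\label{app:maxwell}

We use the standard null-plane quantisation~\cite{Wall}, treated for the
scalar field in ref.~\cite{MTW}. A one-photon vector is determined by the
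restrictions to $u=0$ of the two components $\mathcal F_{vi}$ of its
classical field strength. This identifies the one-photon space with a direct
integral over $b$ of two copies of the one-particle space of a chiral
current on the $v$ line. The operators $b$ and $p_v$ commute.

\paragraph{Property (A).}
The null component of the stress tensor is
$T_{vv}=\sum_i{:}\mathcal F_{vi}^2{:}$. The vectors in $\cD_B$ and
$\cD_{B^\dagger}$ contain exactly two photons, so only the number-preserving
part of $T_{vv}$ enters Eq.~\eqref{eq:A}. By Plancherel's theorem the integral
converges absolutely and gives the second quantisation of $g(b)p_v$. On
$\ell$-photon states set
\[
 \sE(g)=\frac{\sum_{j=1}^\ell g(b_j)\,p_{v,j}}{\sum_{j=1}^\ell p_{v,j}} .
\]
This is a normalised positive operator-valued measure that commutes with
$P_v$ and reproduces that operator.

\paragraph{Property (S).}
On one-photon vectors, $e^{\iu g(b)p_v}$ translates the data on the ray at $b$
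by $g(b)$. A real source supported in $\cW_g$ produces real data that vanish
for $v\leq-g(b)$, by finite propagation speed. The translated data vanish for
$v\leq0$. The wedge boosts act on each ray as dilations, and $J$ reflects $v$.
By the Bisognano--Wichmann theorem, real data of finite norm supported in
$v\geq0$ therefore belong to the one-photon real subspace of $\cW_0$. Second
quantisation preserves this inclusion of real subspaces. Hermitian Wick
polynomials smeared in a region create vectors in the second-quantised real
subspace of that region. This gives Eq.~\eqref{eq:S}.

\begin{thebibliography}{99}

\bibitem{Guo} J.~Guo, \emph{A Spectral Criterion for Emergent Gravity},
arXiv:2607.21621.

\bibitem{Guo2} J.~Guo, \emph{Coarse-Graining and Long-Range Response in
Generated Systems}, arXiv:2608.01989.

\bibitem{WW} S.~Weinberg and E.~Witten, \emph{Limits on massless particles},
Phys.\ Lett.\ B \textbf{96} (1980) 59.

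\bibitem{BCM} V.~Benedetti, H.~Casini and J.~M.~Mag\'an, \emph{Generalized
symmetries and Noether's theorem in QFT}, arXiv:2205.03412.

\bibitem{CD} C.~C\'ordova and K.~Diab, \emph{Universal bounds on operator
dimensions from the average null energy condition}, JHEP \textbf{02} (2018)
131, arXiv:1712.01089.

\bibitem{MSV} A.~Manenti, A.~Stergiou and A.~Vichi, \emph{Implications of
ANEC for SCFTs in four dimensions}, JHEP \textbf{01} (2020) 093,
arXiv:1905.09293.

\bibitem{KMP} Z.~Komargodski, A.~Miscioscia and F.~K.~Popov, \emph{Regge's
Inferno}, arXiv:2603.10197.

\bibitem{BIRR} B.~Bellazzini, G.~Isabella, S.~Ricossa and F.~Riva,
\emph{Massive gravity is not positive}, arXiv:2304.02550.

\bibitem{BKN} P.~Betzios, E.~Kiritsis and V.~Niarchos, \emph{Emergent gravity
from hidden sectors and TT deformations}, arXiv:2010.04729.

\bibitem{DGM} R.~Dashen and M.~Gell-Mann, \emph{Representation of local
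current algebra at infinite momentum}, Phys.\ Rev.\ Lett.\ \textbf{17} (1966)
340.

\bibitem{CJ} C.~E.~Carlson and C.-R.~Ji, \emph{Angular conditions, relations
between Breit and light-front frames, and subleading power corrections},
Phys.\ Rev.\ D \textbf{67} (2003) 116002.

\bibitem{FLPW} T.~Faulkner, R.~G.~Leigh, O.~Parrikar and H.~Wang,
\emph{Modular Hamiltonians for deformed half-spaces and the averaged null
energy condition}, JHEP \textbf{09} (2016) 038, arXiv:1605.08072.

\bibitem{HKT} T.~Hartman, S.~Kundu and A.~Tajdini, \emph{Averaged null energy
condition from causality}, JHEP \textbf{07} (2017) 066, arXiv:1610.05308.

\bibitem{Wall} A.~C.~Wall, \emph{A proof of the generalized second law for
rapidly changing fields and arbitrary horizon slices}, Phys.\ Rev.\ D
\textbf{85} (2012) 104049, arXiv:1105.3445.

\bibitem{CTT} H.~Casini, E.~Test\'e and G.~Torroba, \emph{Modular Hamiltonians
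on the null plane and the Markov property of the vacuum state},
arXiv:1703.10656.

\bibitem{BFKW} S.~Balakrishnan, T.~Faulkner, Z.~U.~Khandker and H.~Wang,
\emph{A general proof of the quantum null energy condition}, JHEP \textbf{09}
(2019) 020, arXiv:1706.09432.

\bibitem{MTW} V.~Morinelli, Y.~Tanimoto and B.~Wegener, \emph{Modular operator
for null plane algebras in free fields}, arXiv:2107.00039.

\bibitem{Nakayama} Y.~Nakayama, \emph{Lecture Notes on OpenAI paper ``Scale
and conformal symmetry in four-dimensional operational quantum field
theory''}, arXiv:2611.39283.

\bibitem{SW} R.~F.~Streater and A.~S.~Wightman, \emph{PCT, Spin and
Statistics, and All That}, Benjamin, New York (1964).

\bibitem{Weinberg64} S.~Weinberg, \emph{Feynman rules for any spin. II.
Massless particles}, Phys.\ Rev.\ \textbf{134} (1964) B882.

\bibitem{Wiesbrock} H.-W.~Wiesbrock, \emph{Half-sided modular inclusions of
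von Neumann algebras}, Commun.\ Math.\ Phys.\ \textbf{157} (1993) 83.

\bibitem{AZ} H.~Araki and L.~Zsid\'o, \emph{Extension of the structure theorem
of Borchers and its application to half-sided modular inclusions}, Rev.\
Math.\ Phys.\ \textbf{17} (2005) 491.

\bibitem{BW} J.~J.~Bisognano and E.~H.~Wichmann, \emph{On the duality
condition for quantum fields}, J.\ Math.\ Phys.\ \textbf{17} (1976) 303.

\end{thebibliography}

\end{document}
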